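\documentclass{amsart}
\usepackage{amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\cl}{cl}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ex}{\mathbf{a}}
\newcommand{\newword}[1]{\textbf{#1}}

\title{A Gr\"obner basis for the graph of a polymatroidal map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The lattice points of a list of generalized permutohedra, read as monomials in the linear forms of a hyperplane arrangement, define a rational map. For every generic M-convex weight, we complete a Gr\"obner basis of the associated toric ideal to one for the graph of this map by adding explicit determinants, of degree at most the rank of the arrangement. We describe the initial complex and prove that it is shellable. Special cases give a universal Gr\"obner basis for the graph of the reciprocal plane, equations for all higher order Orlik--Terao algebras, and a proof of the conjecture of Burity, Toh\u{a}neanu, and Xie that ideals of $k$-fold products of linear forms are of fiber type.
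\end{abstract}
\maketitle

Fix a field $\Bbbk$, put $E=\{0,\ldots,n\}$, and take a subspace $L\subseteq\Bbbk^E$ of dimension $r+1$ that lies in no coordinate hyperplane. The coordinates $t_0,\ldots,t_n$ cut out an arrangement $\A$ in $L$, in which we allow repeated hyperplanes. Its matroid $M$ is loopless of rank $r+1$. For each circuit $\C$ of $M$ we fix a \newword{circuit form} $\ell_\C(t)$, that is, a linear form with support $\C$ that vanishes on $L$.

A \newword{generalized permutohedron} is a lattice polytope in $\RR^E$ each of whose edges is parallel to some $e_i-e_j$. Let $P_1,\ldots,P_m$ be the sets of lattice points of $m\geq1$ such polytopes. The Laurent monomials $t^a$ for $a\in P_p$ define a \newword{polymatroidal map}
\[\PP(L)\dashrightarrow\PP^{|P_1|-1}\times\cdots\times\PP^{|P_m|-1}.\]
We write $R$ for the closure of its image and $\Gamma\subseteq\PP^n\times\prod_p\PP^{|P_p|-1}$ for the closure of its graph. Put $V_B=\{e_i\mid i\in B\}$ for $B\subseteq E$. When $m=1$ and $P_1=-V_E$, the variety $R$ is the reciprocal plane and $\Gamma$ is the \newword{reciprocal graph} $\Gamma_\A$. When $P_1$ is a hypersimplex, the coordinate ring of $\Gamma$ is the Rees algebra of the ideal of $k$-fold products of the linear forms of $\A$, and that of $R$ is a \newword{higher order Orlik--Terao algebra}. When $P_1$ is the permutohedron, $R$ is the wonderful compactification of the complement of $\A$.

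Equations for these varieties are known in several cases. Proudfoot and Speyer~\cite{PS} give a universal Gr\"obner basis for the reciprocal plane. Garrousian, Simis, and Toh\u{a}neanu~\cite{GST} find generators for the ideal of $\Gamma_\A$ and prove that its coordinate ring is Cohen--Macaulay. Fink, Speyer, and Woo~\cite{FSW} compute the initial ideal of $\Gamma_\A$ for the term orders that first compare powers of one reciprocal variable. They identify it with the Stanley--Reisner ideal of an extended no broken circuit complex, and ask about shellability. Burity, Toh\u{a}neanu, and Xie~\cite{BTX} conjecture that every ideal of $k$-fold products of linear forms is of fiber type. For distinct hyperplanes, the case $k=n$ is in~\cite{GST}, and they prove the case $k=n-1$ in rank three. When $L=\Bbbk^E$ one has polymatroidal ideals, which are of fiber type by Herzog, Hibi, and Vladoiu~\cite{HHV}. When every $P_p$ has the form $V_B$, the equations are determinantal; see Li~\cite{Li} and Bruns and Conca~\cite{BC}.

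For an arbitrary generalized permutohedron, the closest result is due to Eur, Fink, and Larson~\cite{EFL}, who show for $m=1$ that $R$ is projectively normal and arithmetically Cohen--Macaulay. Their method is cohomological. It uses a degeneration of the wonderful compactification to the union of those toric strata whose cones meet a generic translate of the Bergman fan of $M$; see also Wang~\cite{Wa}.

In this paper we find equations and Gr\"obner bases for $\Gamma$ and $R$, for all $L$ and all $P_1,\ldots,P_m$, relative to the toric ideal of the $P_p$. Our description of the initial ideal extends the rule just mentioned from linear weights to M-convex weights. We show that it extends no further, and that our bound of $r+1$ on the degrees of the new equations is sharp. The initial complexes of $\Gamma$ make sense for any loopless matroid, and we prove that they are shellable.

Since every weight on a simplex is M-convex, this removes the hypothesis on the term order from the main theorem of~\cite{FSW}. We obtain a universal Gr\"obner basis for $\Gamma_\A$, and every initial ideal of $\Gamma_\A$ is the Stanley--Reisner ideal of a shellable complex. We also obtain the conjecture of~\cite{BTX} in full. We prove nothing new about the toric ideal itself, and we do not know whether the initial complexes of $R$ are always shellable, as those of $\Gamma$ are.

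\section{The Bergman nerve}\label{sec:nerve}

Here $M$ may be any loopless matroid of rank $r+1$ on $E$, with closure operator $\cl$. Inequalities, minima, and maxima of vectors are taken coordinatewise, and $u+\theta$ is the result of adding the scalar $\theta$ to each coordinate of $u$. We write $e_X=\sum_{i\in X}e_i$ and $a(X)=\sum_{i\in X}a_i$.

The \newword{Bergman fan} $\Sigma\subseteq\RR^E$ consists of the vectors $u$ whose upper level sets $\{i\mid u_i\geq\theta\}$ are all flats~\cite{AK}. It is a closed polyhedral set of dimension $r+1$. It is \newword{tropically convex}, meaning that it is closed under taking minima and adding scalars. Replacing each upper level set of $\zeta\in\RR^E$ by its closure gives the least point $\pi(\zeta)$ of $\Sigma$ with $\pi(\zeta)\geq\zeta$, as in~\cite{Ar}. The map $\pi$ is monotone and continuous, and
\begin{equation}\label{eq:pi}
\pi(\zeta)_j>\theta\iff j\in\cl\{k\mid\zeta_k>\theta\}.
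\end{equation}

Let $f\colon\ZZ^E\to\RR\cup\{\infty\}$ be finite on a finite nonempty set, its domain. Then $f$ is \newword{M-convex} if, whenever $a,a'$ are in the domain and $a_i>a'_i$, there is a $j$ with $a_j<a'_j$ and
\begin{equation}\label{eq:exchange}
f(a)+f(a')\geq f(a-e_i+e_j)+f(a'+e_i-e_j).
\end{equation}
A finite set is M-convex if the zero function with that domain is. We use the following facts from Murota's book~\cite[Ch.~4 and Thms.~6.13, 6.26, 6.30]{Mu}, writing $f+u$ for $a\mapsto f(a)+\langle u,a\rangle$.
\begin{itemize}
\item[(M1)] The M-convex sets $P$ are the sets of lattice points of generalized permutohedra. Equivalently, they are defined in $\ZZ^E$ by $a(X)\leq\varrho(X)$ for $X\subseteq E$, with equality for $X=\emptyset,E$, where $\varrho$ is an integer valued submodular function. The function $\xi\mapsto\min_{a\in P}\langle\xi,a\rangle$ is linear on each cone $\xi_{i_0}\leq\cdots\leq\xi_{i_n}$.
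\item[(M2)] The function $f$ is M-convex if and only if the minimizers of $f+u$ form an M-convex set for every $u\in\RR^E$.
\item[(M3)] If $f$ and $g$ are M-convex, so is $a\mapsto\min_b\,(f(b)+g(a-b))$.
\item[(M4)] If $f$ is M-convex, a point $a$ of its domain minimizes $f+u$ if and only if no point $a-e_c+e_j$ gives a smaller value.
\end{itemize}

Let $T=\Bbbk[y_{p,a}\mid 1\leq p\leq m,\ a\in P_p]$ and $S=T[x_0,\ldots,x_n]$. We grade $S$ by $\ZZ^{m+1}$, with one coordinate for the $x$-variables and one for each $p$. The \newword{exponent} $\ex(\mu)\in\ZZ^E$ of a monomial $\mu$ is defined additively by $\ex(x_i)=e_i$ and $\ex(y_{p,a})=a$. A \newword{weight} $w$ assigns a real number to each variable, and is also extended additively. We always write
\[w(x_i)=-v_i,\qquad w(y_{p,a})=w_p(a).\]
Call $w$ M-convex if each $w_p$ is, as happens when each $w_p$ is linear. Call $w$ \newword{generic} if two monomials of the same multidegree and the same weight always have the same $x$-part and the same exponent. Any M-convex weight becomes generic when we choose $v$ very generally and add one very general linear function to all the $w_p$. Fix a generic M-convex weight.

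A variable is \newword{minimal at $u$} if it minimizes $w+\langle u,\ex\rangle$ among the variables of its multidegree. For a set $G$ of variables, let $\Omega(G)$ be the set of $u\in\RR^E$ at which all members of $G$ are minimal. By (M4) it is defined by upper bounds on differences of coordinates, so it is closed and tropically convex. We say $G$ is \newword{feasible} if $\Omega(G)$ meets $\Sigma$. We apply these notions, and the next ones, to a monomial through its set of variables. Thus $u\in\Omega(\mu)$ exactly when $\mu$ minimizes $w+\langle u,\ex\rangle$ among the monomials of its multidegree.

Let $G$ be a feasible set of $y$-variables. The set $\{u\in\Omega(G)\cap\Sigma\mid u\geq v\}$ is nonempty, closed, bounded below, and closed under minima. It therefore has a least point $u(G)$. Put
\[A(G)=\{i\in E\mid u(G)_i=v_i\}.\]
Then
\begin{equation}\label{eq:A}
G\cup\{x_i\mid i\in A\}\text{ is feasible}\iff A\subseteq A(G).
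\end{equation}
Indeed, $x_i$ is minimal at $u(G)$ for each $i\in A(G)$. Conversely, given a point $u$ witnessing feasibility, add a scalar so that $\min_i(u_i-v_i)=0$. Then $v\leq u(G)\leq u$, and $u$ agrees with $v$ on $A$.

Identify $y_{p,a}$ with the vector $(e_p,a)\in\RR^m\oplus\RR^E$. The weight $w$ induces a regular subdivision of this vector configuration, and for every $u$ the set $Z(u)$ of $y$-variables minimal at $u$ is one of its cells. Let $\T$ be any regular triangulation refining this subdivision. We define the \newword{Bergman nerve} to be the simplicial complex
\[\Delta_{M,w,\T}=\bigl\{\,G\cup\{x_i\mid i\in A\}\ \bigm|\ G\in\T\text{ is feasible},\ A\subseteq A(G)\,\bigr\}.\]

\section{Initial ideals and determinantal relations}

The ideal $I(\Gamma)$ is the kernel of the map $S\to\Bbbk(L)[z_0,\ldots,z_m]$ given by $x_i\mapsto t_iz_0$ and $y_{p,a}\mapsto t^az_p$, and $I(R)=I(\Gamma)\cap T$. Both contain the \newword{toric ideal} $J\subseteq T$, which is spanned by the differences of monomials with the same multidegree and the same exponent.

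A term order \newword{refines} $w$ if, of two monomials with the same multidegree and different weights, the heavier is the larger. Fix such an order. By~\cite[Props.~1.8, 1.11, 1.13 and Thm.~8.3]{St}, the radical of $\init J$ is the Stanley--Reisner ideal of a triangulation $\T$ of the kind considered above.

For $d\in\ZZ_{\geq0}^m$, let $Q_d$ be the set of exponents of the monomials of $T$ of multidegree $d$. By (M1) and (M3), it is the set of lattice points of $\sum_pd_p\operatorname{conv}(P_p)$. For $a\in Q_d$, let $[t^a]_d$ be the least monomial of $T$ with multidegree $d$ and exponent $a$. These are exactly the monomials outside $\init J$. We extend $[\,\cdot\,]_d$ linearly over $\Bbbk[x]$. By (M3), the function
\[f_d(a)=w([t^a]_d)\]
with domain $Q_d$ is M-convex.

A \newword{split circuit} is a pair $(\ell',\ell'')$ of linear forms that either equals $(t_i,-t_i)$ or is obtained by dividing the terms of a circuit form into two groups, one of which may be empty. Split circuits are the circuit forms of the \newword{doubled matroid}, in which each $i\in E$ is replaced by two parallel copies $i'$ and $i''$. We write $\ell|_B$ for the sum of the terms of $\ell$ indexed by $B$.

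Suppose that $B_1,\ldots,B_k\subseteq E$ are disjoint and nonempty, where $k\geq 1$, and that $b\in\ZZ^E$ satisfies
\begin{equation}\label{eq:box}
b+V_{B_1}+\cdots+V_{B_k}\subseteq Q_d.
\end{equation}
A \newword{determinantal relation of the first kind} is a polynomial
\[\left[t^b\det\begin{pmatrix}\ell_1|_{B_1}&\cdots&\ell_1|_{B_k}\\ \vdots&&\vdots\\ \ell_k|_{B_1}&\cdots&\ell_k|_{B_k}\end{pmatrix}\right]_d,\]
where the $\ell_s$ are circuit forms supported in $\bigcup_qB_q$. One of the \newword{second kind} is a polynomial
\[\left[t^b\det\begin{pmatrix}\ell'_0(x)&\ell''_0|_{B_1}&\cdots&\ell''_0|_{B_k}\\ \vdots&\vdots&&\vdots\\ \ell'_k(x)&\ell''_k|_{B_1}&\cdots&\ell''_k|_{B_k}\end{pmatrix}\right]_d,\]
where the $(\ell'_s,\ell''_s)$ are split circuits with $\ell''_s$ supported in $\bigcup_qB_q$. Condition~\eqref{eq:box} ensures that the brackets are defined. The total degrees of these relations are $\sum_pd_p$ and $1+\sum_pd_p$. After setting $x=t$, every row sum of either matrix vanishes on $L$, so both kinds lie in $I(\Gamma)$.

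\section{Main theorem and proof}

We write $y_G$ for the product of a set $G$ of $y$-variables.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be the graph of a polymatroidal map. Fix a generic M-convex weight $w$ and any term order refining it. Then the following hold.
\begin{enumerate}
\item The ideal $I(\Gamma)$ is generated by $J$ together with
\begin{itemize}
\item the circuit forms $\ell_\C(x)$;
\item the binomials $x_iy_{p,a}-x_jy_{p,a'}$ with $e_i+a=e_j+a'$;
\item the determinantal relations of the first kind of degree at most $r+1$.
\end{itemize}
\item The ideal $\init I(\Gamma)$ is generated by $\init J$ together with
\begin{itemize}
\item $y_G$, where $G$ is infeasible and $|G|\leq r+1$;
\item $x_iy_G$, where $G$ is feasible, $i\notin A(G)$, and $|G|\leq r$.
\end{itemize}
A Gr\"obner basis for $J$ and the determinantal relations of both kinds of degree at most $r+1$ together form a Gr\"obner basis for $I(\Gamma)$.
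\item The radical of $\init I(\Gamma)$ is the Stanley--Reisner ideal of $\Delta_{M,w,\T}$, and this complex is pure and shellable. If $\init J$ is squarefree, so is $\init I(\Gamma)$.
\end{enumerate}
\end{theorem}

Since $I(R)$ is the part of $I(\Gamma)$ of $x$-degree zero, omitting the elements that involve $x$ gives generators, the initial ideal, and a Gr\"obner basis for $I(R)$.

\begin{proof}
Two ingredients, Propositions~\ref{prop:lead} and~\ref{prop:shell}, are proved in the next two sections. Here we deduce the theorem from them.

Let $K$ be the ideal generated by $\init J$ and all infeasible monomials. By~\eqref{eq:A}, a minimal generator of $K$ that is not in $\init J$ is either an infeasible $y_G$, or $x_iy_G$ with $G$ feasible and $i\notin A(G)$. In both cases $y_G\notin\init J$, and Proposition~\ref{prop:lead} says that the generator is the leading monomial of a determinantal relation. Thus $K\subseteq\init I(\Gamma)$. For part (2), it remains to prove the reverse inclusion and the degree bound.

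For the reverse inclusion we use tropical independence, in the spirit of Jensen and Payne~\cite{JP}. Suppose that $\mu\notin K$ is the leading monomial of a multihomogeneous $g\in I(\Gamma)$. After reducing modulo $J$, we may assume that no monomial of $g$ is in $(\init J)S$. Any other monomial $\mu'$ of $g$ then differs from $\mu$ in its $x$-part or its exponent, so $w(\mu')<w(\mu)$ by genericity. Choose $u\in\Omega(\mu)\cap\Sigma$. Since $\mu$ minimizes $w+\langle u,\ex\rangle$, we get
\begin{equation}\label{eq:val}
\langle u,\ex(\mu')\rangle>\langle u,\ex(\mu)\rangle.
\end{equation}
Choose a basis $B$ of $M$ containing a basis of each upper level set of $u$. The $t_b$ for $b\in B$ are coordinates on $L$. Consider the monomial valuation on $\Bbbk(L)$ in these coordinates that gives $t_b$ the value $u_b$. On $L$, each $t_i$ is a combination of the $t_b$ with $u_b\geq u_i$, but not of those with $u_b>u_i$, so it has value $u_i$. By~\eqref{eq:val}, the image of $g$ has a unique term of least value. So that image is nonzero, a contradiction.

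For the degree bound, let $\mu$ be a minimal infeasible monomial of degree $s\geq2$. It is squarefree. Consider the $s$ sets $\Omega(\chi)\cap\Sigma$, for $\chi$ a variable dividing $\mu$. Any $s-1$ of them meet, but all $s$ do not. This stays true after intersecting with the set where all $|u_i-u_j|\leq\kappa$, for large $\kappa$, and passing to $\RR^E/\RR e_E$. The sets and their nonempty intersections are then compact, polyhedral, and tropically convex, hence contractible~\cite[Thm.~2]{DS}. By the nerve theorem their union is homotopy equivalent to a sphere of dimension $s-2$. The union lies in the corresponding truncation of $\Sigma/\RR e_E$, which is contractible of dimension $r$. So it has no reduced homology in degrees $r$ and above, and $s\leq r+1$. This proves (2), and (3) follows from (2) and Proposition~\ref{prop:shell}.

For part (1), let $I'\subseteq I(\Gamma)$ be the ideal generated by the listed elements. We first claim that $x_i\nu-x_j\nu'\in I'$ whenever $\nu,\nu'\in T$ are monomials of the same multidegree with $e_i+\ex(\nu)=e_j+\ex(\nu')$. Pair each factor $y_{p,a}$ of $\nu$ with a factor $y_{p,a'}$ of $\nu'$, and induct on the sum of the distances $\|a-a'\|_1$. If $i=j$, then $\nu-\nu'\in J$. Otherwise some pair has $a_i<a'_i$, and~\eqref{eq:exchange} gives an $l$ with $a_l>a'_l$ and $a+e_i-e_l\in P_p$. Replacing $x_iy_{p,a}$ by $x_ly_{p,a+e_i-e_l}$ lowers the total distance, proving the claim.

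By (2), it suffices to show that every relation of the second kind is in $I'$. Modulo the circuit forms in $x$, we may replace each entry $\ell'_s(x)$ of its first column by $-\ell''_s(x)$. On setting $x=t$, the columns of the new matrix sum to zero identically. Hence the new polynomial is killed by the map $\mu\mapsto t^{\ex(\mu)}$ to the Laurent polynomial ring. It is therefore a linear combination of the binomials in the claim.
\end{proof}

\section{Finding the determinants}

\begin{proposition}\label{prop:lead}
Let $\nu\in T$ be a monomial outside $\init J$.
\begin{enumerate}
\item[(a)] If $\nu$ is infeasible, it is the leading monomial of a determinantal relation of the first kind.
\item[(b)] If $\nu$ is feasible and $i\notin A(\nu)$, then $x_i\nu$ is the leading monomial of a determinantal relation of the second kind.
\end{enumerate}
\end{proposition}

The plan is to search for the point $u(\nu)$ from below, and to read off a determinant from an intermediate stage of the search. Write $\nu=[t^a]_d$ and $f=f_d$, and set
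\[\delta_{cj}=f(a-e_c+e_j)-f(a)\in\RR\cup\{\infty\}.\]
By (M4),
\[\Omega(\nu)=\{u\mid u_c-u_j\leq\delta_{cj}\text{ for all }c,j\}.\]
We have $\delta_{cc}=0$ and $\delta_{cj}\leq\delta_{ck}+\delta_{kj}$. For $k\neq c,j$, the latter follows by applying~\eqref{eq:exchange} to $a-e_c+e_k$ and $a-e_k+e_j$ at the index $k$. Consequently, for any $\zeta\in\RR^E$, the formula
\[\rho(\zeta)_j=\max_c\,(\zeta_c-\delta_{cj})\]
gives the least point of $\Omega(\nu)$ above $\zeta$. In particular, $\Omega(\nu)\neq\emptyset$.

For $u\in\Omega(\nu)$, write $c\to j$ if $u_c-u_j=\delta_{cj}$. This relation is reflexive and transitive. Put $\overline\pi(u)=\pi(\max(u,v))$, and call $c$ \newword{loose} at $u$ if $\overline\pi(u)_c>u_c$. The iteration in the next proof is modelled on value iteration for mean payoff games; see~\cite{AGG} for the link between these games and tropical convexity.

\begin{lemma}\label{lem:search}
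In either case of Proposition~\ref{prop:lead}, there are a point $u\in\Omega(\nu)$ and a nonempty set $N\subseteq E$ such that every $j\in N$ satisfies $c\to j$ for some loose $c\in N$. In case (a), we may take $N=\{j\mid u_j>\theta\}$ for some $\theta\geq\max_lv_l$. In case (b), we may take $N=E$ and $u_i>v_i$.
\end{lemma}

\begin{proof}
Start from a point of $\Omega(\nu)$ that is strictly below $v$ in every coordinate, and repeatedly replace $u$ by
\[u'=\rho(\zeta),\qquad\text{where }\zeta=\tfrac12\bigl(u+\overline\pi(u)\bigr).\]
We claim that at every stage, each $j\in E$ satisfies $c\to j$ for some loose $c$. At the start every element is loose. Suppose the claim holds at $u$, and fix $j$. Using a loose element pointing to $j$ in the formula for $\rho$ shows that $u'_j>u_j$. Now let $c$ be any element with $u'_j=\zeta_c-\delta_{cj}$. As $u_c-\delta_{cj}\leq u_j<u'_j$, we have $\zeta_c>u_c$, and therefore $\zeta_c<\overline\pi(u)_c$. Also
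\[\zeta_c\leq u'_c\leq u'_j+\delta_{cj}=\zeta_c.\]
So $c\to j$ at $u'$, and $c$ is loose at $u'$ because $u'_c<\overline\pi(u)_c\leq\overline\pi(u')_c$. This proves the claim and shows that the sequence increases.

If the sequence is bounded, its limit $u^\infty\in\Omega(\nu)$ satisfies $u^\infty\geq\frac12(u^\infty+\overline\pi(u^\infty))$. Then $u^\infty=\overline\pi(u^\infty)$, so $u^\infty\in\Sigma$ and $u^\infty\geq v$. In case (b), monotonicity of $\overline\pi$ and $\rho$ shows that the sequence is bounded by $u(\nu)$. It therefore converges to $u(\nu)$, and some term has $u_i>v_i$.

In case (a) the sequence must be unbounded. Let $\kappa$ exceed every finite $|\delta_{cj}|$, and take a term $u$ having a coordinate greater than $\max_lv_l+(n+1)\kappa$. By the pigeonhole principle there is a $\theta\geq\max_lv_l$ such that $u$ has a coordinate above $\theta+\kappa$ and none in $(\theta,\theta+\kappa]$. If $u_j>\theta$ and $c\to j$, then $u_c>u_j-\kappa>\theta$, as required.
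\end{proof}

To check~\eqref{eq:box} we need the no-shortcut lemma from the theory of submodular flows (see~\cite{Mu}). We include a proof.

\begin{lemma}\label{lem:shortcut}
Let $Q$ be an M-convex set containing $a$, and let $c_s,j_s\in E$ for $1\leq s\leq k$. Suppose that $a-e_{c_s}+e_{j_q}$ lies in $Q$ when $s=q$ and does not when $s>q$. Then $a+\sum_s(e_{j_s}-e_{c_s})\in Q$.
\end{lemma}

\begin{proof}
With $\varrho$ as in (M1), the function $\gamma(X)=\varrho(X)-a(X)$ is submodular with nonnegative integer values. Its zeros are closed under intersection, so there is a smallest set $D_q\ni j_q$ with $\gamma(D_q)=0$. We have $a-e_c+e_{j_q}\in Q$ exactly when $c\in D_q$. Thus $c_s\in D_s$, and $c_s\notin D_q$ for $s>q$.

Fix $X\subseteq E$, and let $s_1<\cdots<s_h$ be the indices with $j_s\in X$ and $c_s\notin X$. It suffices to show $h\leq\gamma(X)$. Put $X_0=X$ and $X_l=X_{l-1}\cup D_{s_l}$. The set $X_{l-1}\cap D_{s_l}$ contains $j_{s_l}$ but not $c_{s_l}$, so $\gamma$ is at least $1$ on it. Submodularity gives $\gamma(X_l)\leq\gamma(X_{l-1})-1$, and so $0\leq\gamma(X_h)\leq\gamma(X)-h$.
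\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lead}]
Take $u$ and $N$ from Lemma~\ref{lem:search}. Choose a minimal set $\{c_1,\ldots,c_k\}$ of loose elements of $N$ such that each $j\in N$ satisfies $c_s\to j$ for some $s$. Let $B_q$ be the set of $j\in N$ for which $q$ is the largest such $s$. By minimality and transitivity, $c_s\to c_q$ only when $s=q$. So the $B_q$ partition $N$, and $c_q\in B_q$.

Let $Q\subseteq Q_d$ be the M-convex set of minimizers of $f+u$. It contains $a$, and it contains $a-e_c+e_j$ exactly when $c\to j$. Put $b=a-\sum_qe_{c_q}$. By Lemma~\ref{lem:shortcut}, $b+\sum_qV_{B_q}\subseteq Q$. Thus~\eqref{eq:box} holds, and for any $j_q\in B_q$,
\begin{equation}\label{eq:weights}
f\Bigl(b+\sum_qe_{j_q}\Bigr)=f(a)+\sum_qu_{c_q}-\sum_qu_{j_q}.
\end{equation}
Give $t_j$ the \newword{height} $u_j$ and $x_j$ the height $v_j$. By~\eqref{eq:weights}, in a determinantal relation built on $b$ and the $B_q$, the weight of a term of the expanded determinant is a constant minus the sum of the heights of its factors.

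In case (a), $c_s$ is loose and $u_{c_s}>\max_lv_l$, so~\eqref{eq:pi} gives $c_s\in\cl\{j\mid u_j>u_{c_s}\}$. Hence some circuit form $\ell_s$ has its unique lowest term at $t_{c_s}$, and this form is supported in $N$. Take $\ell_1,\ldots,\ell_k$ as the rows of a relation of the first kind.

In case (b), give $j'$ the height $v_j$ and $j''$ the height $u_j$ in the doubled matroid. By~\eqref{eq:pi}, $c''_s$ is spanned by strictly higher elements. Hence there is a split circuit $(\ell'_s,\ell''_s)$ whose unique lowest term is $t_{c_s}$ in $\ell''_s$. Take these, along with $(\ell'_0,\ell''_0)=(t_i,-t_i)$, as the rows of a relation of the second kind. Since $v_i<u_i$, the unique lowest term of row $0$ is $x_i$.

In both cases each row has a unique lowest term, and it lies on the diagonal. The product of these terms is strictly heavier than every other term of the expanded determinant. Up to a nonzero scalar, it is $\nu$ in case (a) and $x_i\nu$ in case (b).
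\end{proof}

\section{Shellability}

We again allow $M$ to be any loopless matroid of rank $r+1$. We first order the facets of the Bergman nerve by the points $u(G)$, and then break ties with a line shelling in the manner of Bruggesser and Mani~\cite{BrM}.

\begin{proposition}\label{prop:shell}
Every facet of $\Delta_{M,w,\T}$ has $r+m+1$ vertices, and $\Delta_{M,w,\T}$ is shellable.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the finite set of points $u(G)$ for feasible $G\in\T$, listed in a linear extension of the coordinatewise order. For $u\in\mathcal U$, let $\T_u$ be the triangulation that $\T$ induces on $Z(u)$. Let $\Delta_u$ be the join of $\T_u$ with the simplex on $\{x_i\mid u_i=v_i\}$. If a face of $\Delta_u$ has $y$-part $G$, then $v\leq u(G)\leq u$, so the face also lies in $\Delta_{u(G)}$. It follows that $\Delta_{M,w,\T}=\bigcup_u\Delta_u$. It also follows that a face of $\Delta_u$ with $y$-part $G$ lies in an earlier $\Delta_{u'}$ if and only if $u(G)\neq u$.

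Fix $u=u(G_0)\in\mathcal U$, and put $A=A(G_0)$ and $Z=Z(u)$. Let $D\subseteq\RR^E$ be the span of the differences $a-a'$ with $y_{p,a},y_{p,a'}\in Z$ for some $p$. Let $H$ be the space of vectors that are constant on each level set of $u$.

\emph{Step 1: the map $H\to\RR^A\oplus D^*$ given by $\xi\mapsto(\xi|_A,\xi|_D)$ is an isomorphism.} If $\xi$ is in the kernel, then for small $\epsilon>0$ both points $u\pm\epsilon\xi$ lie in $\Omega(G_0)\cap\Sigma$ and above $v$. Both are then at least $u$, so $\xi=0$.

The map is defined over $\mathbb Q$. If it is not onto, there is a nonzero rational pair $(\gamma,\eta)\in\RR^A\oplus D$ with $\gamma+\eta$ orthogonal to $H$. Pairing with $e_E\in H$ gives $\gamma(A)=0$. After scaling, we can therefore find monomials $\mu,\mu'$ of the same multidegree, in the variables of $Z$ and the $x_i$ with $i\in A$, such that the exponents of their $x$-parts differ by $\gamma$ and those of their $y$-parts differ by $\eta$. All these variables are minimal at $u$, and $u\in H$, so
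\[w(\mu)-w(\mu')=-\langle u,\gamma+\eta\rangle=0.\]
This contradicts genericity.

\emph{Step 2: the upper level sets of $u$ form a maximal chain of flats.} Suppose instead that two consecutive members $F_-\subset F_+$ of this chain, which includes $\emptyset$ and $E$, differ in rank by at least two. For each flat $F\subseteq F_+$ covering $F_-$, Step 1 gives a vector $\xi_F\in e_F+H$ vanishing on $A$ and on $D$. For small $\epsilon>0$, the point $u+\epsilon\xi_F$ lies in $\Omega(G_0)\cap\Sigma$ and above $v$. Hence $\xi_F\geq0$. The sets $F\setminus F_-$ partition $F_+\setminus F_-$, so $\sum_F\xi_F$ lies in $H$, and it is zero by Step 1. Thus each $\xi_F$ is zero, which is impossible since $e_F\notin H$.

We conclude that $|A|+\dim D=\dim H=r+1$. The span $W$ of $Z$ in $\RR^m\oplus\RR^E$ has dimension $m+\dim D$, so every facet of $\Delta_u$ has $r+m+1$ vertices.

\emph{Step 3: the faces $G\in\T_u$ with $u(G)\neq u$.} Let $H_0=\{\xi\in H\mid\xi|_A=0\}$. By Step 1, each $\psi\in W^*$ can be written uniquely as
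\[\psi_{\tau,\xi}(y_{p,a})=\langle\xi,a\rangle-\tau_p,\qquad\tau\in\RR^m,\ \xi\in H_0.\]
Let $\Psi\subseteq W^*$ be the pointed cone of functionals that are nonnegative on $Z$. It is given by $\tau\leq h(\xi)$, where $h(\xi)_p=\min\{\langle\xi,a\rangle\mid y_{p,a}\in Z\}$. The vectors $\xi^-=\min(\xi,0)$ and $\xi^+=\max(\xi,0)$ lie in $H_0$, and $h(\xi)=h(\xi^-)+h(\xi^+)$ by (M1) and (M2). So any element of $\Psi$ decomposes within $\Psi$ as
\[\psi_{\tau,\xi}=\psi_{h(\xi^-),\,\xi^-}+\psi_{\tau-h(\xi^-),\,\xi^+}.\]
Hence each extreme ray of $\Psi$ has $\xi\geq0$ or $\xi\leq0$. Call the ray \newword{descending} if $\xi\leq0$ and $\xi\neq0$.

We claim that $u(G)\neq u$ if and only if some descending ray vanishes on $G$. Given such a ray, $u+\epsilon\xi$ lies in $\Omega(G)\cap\Sigma$ and above $v$ for small $\epsilon>0$, so $u(G)\neq u$. Conversely, suppose $u(G)\neq u$. Let $\theta>0$ be the largest coordinate of $u-u(G)$, attained on the set $X$. For small $\epsilon>0$, the point
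\[\min\bigl(u,\ u(G)+\theta-\epsilon\bigr)=u-\epsilon e_X\]
lies in $\Omega(G)\cap\Sigma$ and above $v$. Its chain of upper level sets refines that of $u$, so Step 2 gives $e_X\in H$. Also $X\cap A=\emptyset$. Thus $\xi=-e_X$ lies in $H_0$, and $\psi_{h(\xi),\xi}\in\Psi$ vanishes on $G$. Write this functional as a sum of elements of extreme rays. They all vanish on $G$, and at least one is descending.

\emph{Step 4: the order on the facets of $\Delta_u$.} Define $o\in W$ by
\[\psi_{\tau,\xi}(o)=\xi(E)+\epsilon\sum_{y\in Z}\psi_{\tau,\xi}(y).\]
For small $\epsilon>0$, the descending rays are negative at $o$ and all other extreme rays are positive. Perturb $o$ to a general point of $W$, keeping these signs.

Let $\omega\colon Z\to\RR$ be general weights inducing $\T_u$, and let $\Pi=\{\phi\in W^*\mid\phi\leq\omega\text{ on }Z\}$. This is a simple polyhedron with recession cone $-\Psi$. It has one face $\Pi_G=\{\phi\in\Pi\mid\phi=\omega\text{ on }G\}$ for each $G\in\T_u$, and in particular one vertex $\phi_\sigma$ for each facet $\sigma$ of $\T_u$. List the facets $\sigma$ by decreasing value of $\phi_\sigma(o)$.

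By Step 3, $\phi(o)$ is bounded above on $\Pi_G$ if and only if $u(G)=u$. So for $G\subseteq\sigma$, the vertex $\phi_\sigma$ maximizes $\phi(o)$ on $\Pi_G$ if and only if $u(G)=u$ and no earlier facet of $\T_u$ contains $G$. On the other hand, write $o=\sum_{y\in\sigma}o_y\,y$. Each edge of $\Pi_G$ at $\phi_\sigma$ lowers $\phi(y)$ for one $y\in\sigma\setminus G$ and fixes $\phi$ on the rest of $\sigma$. So $\phi_\sigma$ is the maximizer if and only if $G$ contains $\sigma^-=\{y\in\sigma\mid o_y<0\}$.

Now list the facets $\sigma\cup\{x_i\mid i\in A\}$ of the Bergman nerve first by $u$ and then by $\sigma$. We have shown that a face of such a facet lies in no earlier facet exactly when it contains $\sigma^-$. This is the condition for a shelling.
\end{proof}

\section{Rees algebras and Hilbert series}

We first check that the squarefree case of Theorem~\ref{thm:main} always occurs.

\begin{corollary}\label{cor:sqfree}
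For any $P_1,\ldots,P_m$, some initial ideal of $I(\Gamma)$ is the Stanley--Reisner ideal of a shellable complex. If each $P_p$ has the form $V_B$ or $-V_B$, this is true for every term order.
\end{corollary}

\begin{proof}
Take the $w_p$ to be linear. Choose them and $v$ so generally that monomials of equal multidegree and weight have equal exponents in each of the $m+1$ groups of variables. Let $J_p$ be the toric ideal of $P_p$ alone, and factor a monomial of $T$ by groups as $\nu=\nu_1\cdots\nu_m$. If $\nu\notin\init J$, then $\nu_p\notin\init J_p$ for all $p$, and we saw before Lemma~\ref{lem:search} that $\Omega(\nu)\neq\emptyset$. Conversely, suppose these conditions hold. The second says that $\nu$ has least weight among the monomials of its multidegree and exponent, and the first says that it is least among those tied with it. So $\nu\notin\init J$. Since $\Omega(\nu)$ depends only on the variables of $\nu$, the ideal $\init J$ is squarefree whenever every $\init J_p$ is.

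As $w_p$ is linear, $\init J_p$ depends only on the term order used to break ties. Backman and Liu~\cite{BL} prove that every generalized permutohedron has a regular unimodular triangulation. By~\cite[Cor.~8.9]{St}, we can therefore break ties so that each $\init J_p$ is squarefree.

If each $P_p$ is $\pm V_B$ for some $B$, then $J_p=0$ and every function on $P_p$ is linear. Any initial ideal of $I(\Gamma)$ is given by a weight whose values on the variables are linearly independent over $\mathbb Q$, and the argument above applies to this weight.
\end{proof}

Translate the $P_p$ into $\ZZ^E_{\geq0}$, and let $I_p\subseteq\Bbbk[L]$ be the ideal generated by the $t^a$ for $a\in P_p$. Then $S/I(\Gamma)$ is the multi-Rees algebra $\bigoplus_dI_1^{d_1}\cdots I_m^{d_m}$. The ideals are of \newword{fiber type} if the defining ideal of this algebra over $\Bbbk[L]$ is generated by $I(R)$ and by relations that are linear in the $y$-variables.

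\begin{corollary}\label{cor:rees}
The ideals $I_1,\ldots,I_m$ are of fiber type. Their multi-Rees algebra is Cohen--Macaulay, and every product $I_1^{d_1}\cdots I_m^{d_m}$ has a linear resolution. For any term order as in Theorem~\ref{thm:main}, the multigraded Hilbert series is
\[H(\Gamma;z_0,\ldots,z_m)=\sum_\nu\frac{z^{\deg\nu}}{(1-z_0)^{|A(\nu)|}},\]
where $\nu$ runs over the feasible monomials of $T$ outside $\init J$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}(1). Cohen--Macaulayness follows from Corollary~\ref{cor:sqfree}. By Theorem~\ref{thm:main}(2) and~\eqref{eq:A}, the $\Bbbk[x]$-module $S/\init I(\Gamma)$ is the direct sum of the modules $\Bbbk[x]/\langle x_i\mid i\notin A(\nu)\rangle$, one generated by each $\nu$ in the sum. This gives the Hilbert series. Each summand has a linear resolution, and Betti numbers can only grow on passing to an initial module. So, as in~\cite{HHZ}, the part of $S/I(\Gamma)$ of $y$-multidegree $d$ has a linear resolution over $\Bbbk[x]$, and hence over $\Bbbk[L]$.
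\end{proof}

The Cohen--Macaulay property here is the counterpart for $\Gamma$ of the theorem of~\cite{EFL} for $R$. For ideals of $k$-fold products, the linear resolutions are due to~\cite{BTX}. In this case we obtain their conjecture, and $1\times1$ determinants suffice to define $R$.

\begin{corollary}
For any arrangement and any $1\leq k\leq n+1$, the ideal of $\Bbbk[L]$ generated by the products $t_{i_1}\cdots t_{i_k}$ with $i_1<\cdots<i_k$ is of fiber type. The ideal $I(R)$ of its special fiber has a Gr\"obner basis consisting of quadratic binomials and of the relations $[t^b\ell_\C]_d$ with $d\leq r+1$ and $b+V_\C\subseteq Q_d$.
\end{corollary}

\begin{proof}
Here $m=1$ and $Q_d=\{a\mid 0\leq a_j\leq d,\ a(E)=dk\}$. The first claim is a case of Corollary~\ref{cor:rees}. For the second, take $w_1(a)=\langle\lambda,a\rangle$ with $\lambda$ very general. Break ties with the sorting order, for which $J$ has a Gr\"obner basis of quadratic binomials~\cite[Thm.~14.2]{St}. By Theorem~\ref{thm:main}(2), it suffices to show that each infeasible $\nu=[t^a]_d$ leads a relation $[t^b\ell_\C]_d$.

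Put $\zeta_j=-\lambda_j$ if $a_j<d$, and let the other coordinates of $\zeta$ be less than all the $-\lambda_l$. Let $u=\pi(\zeta)$, so that $u_j+\lambda_j\geq0$ whenever $a_j<d$. If we also had $u_c+\lambda_c\leq0$ whenever $a_c>0$, then (M4) would give $u\in\Omega(\nu)$. So some $c$ has $a_c>0$ and $u_c>-\lambda_c$. By~\eqref{eq:pi}, $c$ lies in a circuit $\C$ whose other elements $j$ satisfy $a_j<d$ and $\lambda_j<\lambda_c$. Take $b=a-e_c$.
\end{proof}

\section{A universal Gr\"obner basis for the reciprocal graph}

Now let $m=1$ and $P_1=-V_E$, so that $J=0$. Write $y_i$ for the variable with exponent $-e_i$ and $\beta_i$ for its weight. For a Laurent polynomial $g$, let $g^*$ be its product with the smallest monomial that clears its denominators.

\begin{theorem}\label{thm:universal}
The following polynomials form a Gr\"obner basis of $I(\Gamma_\A)$ for every term order:
\begin{itemize}
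\item $\ell_\C(x)$ and $\ell_\C(1/y)^*$, for each circuit $\C$;
\item $\bigl(\ell'_1(x)\,\ell''_2(1/y)-\ell'_2(x)\,\ell''_1(1/y)\bigr)^*$, for each pair of split circuits.
\end{itemize}
Every initial ideal of $I(\Gamma_\A)$ is the Stanley--Reisner ideal of a Bergman nerve, and so of a shellable complex.
\end{theorem}

\begin{proof}
The polynomials vanish on $\Gamma_\A$, since there $x$ and $1/y$ are proportional points of $L$. We may replace the term order by a weight with values independent over $\mathbb Q$, without changing the initial ideal or the leading terms of these finitely many polynomials. Theorem~\ref{thm:main} then gives the last sentence. It remains to find a leading term dividing each generator in Theorem~\ref{thm:main}(2). We regard $G$ as a subset of $E$.

If $G=\emptyset$, then $u(G)=\pi(v)$. For $i\notin A(G)$, \eqref{eq:pi} gives a circuit $\C$ on which $v$ has its unique minimum at $i$, and $x_i$ leads $\ell_\C(x)$.

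Suppose $G\neq\emptyset$. A point $u$ lies in $\Omega(G)$ exactly when, for some scalar $s$, we have $u\leq\beta+s$ with equality on $G$. Let $u^s$ be the image under $\pi$ of the vector with coordinates $\max(v_j,\beta_j+s)$ for $j\in G$ and $v_j$ for $j\notin G$. Call $s$ \emph{good} if $u^s\leq\beta+s$. If $s$ is good, then $u^s$ lies in $\Omega(G)\cap\Sigma$ and above $v$. If $G$ is feasible, then the scalar belonging to $u(G)$ is good.

If $G$ is infeasible, no $s$ is good. Taking $s$ large and using~\eqref{eq:pi}, we find a circuit $\C$ and a $j\in\C$ with $\C\setminus\{j\}\subseteq\{l\in G\mid\beta_l>\beta_j\}$. The leading monomial of $\ell_\C(1/y)^*$ is $y_{\C\setminus\{j\}}$, which divides $y_G$.

Finally, suppose $G$ is feasible and $i\notin A(G)$. The set of good scalars is closed and bounded below. Its least element $s_0$ satisfies $u^{s_0}_i\geq u(G)_i>v_i$. For $s$ slightly less than $s_0$, we still have $u^s_i>v_i$, and we also have $u^s_j>\beta_j+s$ for some $j$. In the doubled matroid, give $l'$ the height $v_l$ and $l''$ the height $\beta_l+s$. By~\eqref{eq:pi}, there is a split circuit $(\ell'_1,\ell''_1)$ with unique lowest element $i'$ and with $\ell''_1$ supported in $G$. Likewise there is one, $(\ell'_2,\ell''_2)$, with unique lowest element $j''$ and with $\ell''_2$ supported in $G\cup\{j\}$. The weight of $x_k/y_l$ is $s$ minus the sum of the heights of $k'$ and $l''$. So $x_i/y_j$ is the unique heaviest term in the expansion of the determinant. The monomial clearing denominators divides $y_{G\cup\{j\}}$, so the resulting leading monomial divides $x_iy_G$.
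\end{proof}

In particular, the extended no broken circuit complexes of an arrangement are shellable. For those special complexes, the interval partition in the proof of~\cite[Prop.~2]{FSW} can also be read directly as a shelling. Berget and Morales~\cite{BM} shell a related augmented no broken circuit complex.

\section{Sharpness}

The degree bound in Theorem~\ref{thm:main} is attained in every rank. If $L$ is the hyperplane $\sum_it_i=0$ in $\Bbbk^{r+2}$, the reciprocal plane is a hypersurface of degree $r+1$, and $J=0$.

Determinants larger than $1\times1$ are needed, even to generate $I(R)$. Let $L\subseteq\Bbbk^6$ be given by $t_0=t_1+t_2$ and $t_3=t_4+t_5$, and let $P_1=V_{\{0,4,5\}}+V_{\{1,2,3\}}$. Each circuit meets both index sets, so no monomial multiple of a circuit form is supported in any $Q_d$. However, the $2\times2$ determinant $t_0t_3-(t_1+t_2)(t_4+t_5)$ gives a nonzero linear form in $I(R)$.

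Finally, M-convexity is exactly the condition under which our description of the initial ideal holds for all arrangements and all generic linear translates of a weight. The definition of feasibility makes sense for any weight.

\begin{proposition}
Let $m=1$, and suppose $g\colon P_1\to\RR$ is not M-convex. Then there are a subspace $L$ and a generic weight with $w_1=g+\lambda$, where $\lambda$ is linear, such that some infeasible $y$-variable is not in $\init I(\Gamma)$.
\end{proposition}

\begin{proof}
The number of $y$-variables outside $\init I(\Gamma)$ is the dimension of the span of the functions $t^a$ on $L$, for $a\in P_1$. We make the number of feasible $y$-variables smaller than this. If some $a\in P_1$ minimizes no $g+u$, take $L=\Bbbk^E$.

Otherwise $g$ agrees with its convex envelope, so each set of minimizers contains all lattice points of its convex hull. By (M1) and (M2), one of these hulls has an edge whose primitive direction $\eta$ is not of the form $e_i-e_j$. Then $X=\{i\mid\eta_i>0\}$ satisfies $\eta(X)\geq2$. Let $L$ be spanned by $e_X$ and $e_E$, so that $\Sigma=\RR e_X+\RR e_E$. The dimension in question is the number of values of $a(X)$ on $P_1$, and by~\eqref{eq:exchange} these values form an interval of integers.

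The vectors $u$ for which $g+u$ is minimized exactly on our edge form a nonempty relatively open subset of a hyperplane transverse to $e_X$. So we may choose a very general $\lambda$ such that the line $\lambda+\RR e_X$ meets this set. As $\theta$ varies, the value of $a(X)$ at the minimizers of $g+\lambda+\theta e_X$ is monotone, and it skips an integer at our edge. Since $g+\lambda$ is injective, each value of $a(X)$ belongs to at most one feasible variable. The skipped value belongs to none.
\end{proof}

\section{Example: Another degeneration for the braid arrangement}

We return to the reciprocal graph of the arrangement of $K_4$, the example treated in~\cite{FSW}. Label the edges $12$, $13$, $14$, $23$, $24$, $34$ by $0,\ldots,5$. Take $v_0<\cdots<v_5$ and $\beta_0<\cdots<\beta_5$, with the differences among the $\beta_i$ much smaller than those among the $v_i$.

We have $u(\emptyset)=(v_2,v_2,v_2,v_4,v_4,v_5)$. Here $A(\emptyset)=\{2,4,5\}$, and the minimal $y$-variable is $y_5$. To make $y_0$ minimal, we must rise to
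\[u(\{y_0\})=(v_5-\beta_5+\beta_0,\ v_4,\ v_4,\ v_4,\ v_4,\ v_5),\]
so $A(\{y_0\})=\{4,5\}$. Continuing in this way gives the facets of the Bergman nerve. We list them by rows in a shelling order, underlining the least new face of each:
\[
\begin{array}{llll}
x_2x_4x_5y_5, & x_4x_5y_5\underline{y_0}, & x_4x_5y_5\underline{y_1}, & x_4x_5y_1\underline{y_2},\\[2pt]
x_2x_5y_5\underline{y_3}, & x_2x_5y_3\underline{y_4}, & x_5y_5\underline{y_0y_1}, & x_5y_1\underline{y_0y_2},\\[2pt]
x_5y_5\underline{y_0y_3}, & x_5y_3\underline{y_0y_4}, & x_5y_0\underline{y_1y_4}, & x_5y_0\underline{y_2y_3}.
\end{array}
\]
The numbers of facets with one, two, and three $y$-vertices are $1$, $5$, and $6$. This agrees with the formula of Huh and Katz~\cite{HK} for the class of $\Gamma_\A$, since the reduced characteristic polynomial is $q^2-5q+6$. No $y$-vertex is a cone point, so no ordering of the hyperplanes makes this an extended no broken circuit complex.

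The initial ideal is
\begin{multline*}
\langle x_0,\ x_1,\ x_3,\ y_1y_3,\ y_2y_4,\ y_2y_5,\ y_4y_5,\\
x_2y_0,\ x_2y_1,\ x_2y_2,\ x_4y_3,\ x_4y_4,\ x_4y_0y_1,\ x_4y_0y_2\rangle.
\end{multline*}
For instance, the split circuits $(t_4-t_5,\ t_0-t_1)$ and $(t_5,-t_5)$ give, up to sign, the element $(x_4-x_5)y_0y_1+x_5y_5(y_1-y_0)$ of the universal Gr\"obner basis, whose leading monomial is $x_4y_0y_1$.

\begin{thebibliography}{99}

\bibitem{AGG} M. Akian, S. Gaubert, and A. Guterman, \emph{Tropical polyhedra are equivalent to mean payoff games}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250001.

\bibitem{Ar} F. Ardila, \emph{Subdominant matroid ultrametrics}, Ann. Comb. \textbf{8} (2004), 379--389.

\bibitem{AK} F. Ardila and C. Klivans, \emph{The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006), 38--49.

\bibitem{BL} S. Backman and G. Liu, \emph{A regular unimodular triangulation of the matroid base polytope}, arXiv:2309.10229.

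\bibitem{BM} A. Berget and D. Morales, \emph{The augmented external activity complex of a matroid}, arXiv:2401.17470.

\bibitem{BrM} H. Bruggesser and P. Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem{BC} W. Bruns and A. Conca, \emph{Linear resolutions of powers and products}, arXiv:1602.07996.

\bibitem{BTX} R. Burity, \c{S}. Toh\u{a}neanu, and Y. Xie, \emph{Ideals generated by $a$-fold products of linear forms have linear graded free resolution}, arXiv:2004.07430. Published as \emph{Homological properties of ideals generated by fold products of linear forms}, Michigan Math. J. \textbf{74} (2024), 797--824.

\bibitem{DS} M. Develin and B. Sturmfels, \emph{Tropical convexity}, Doc. Math. \textbf{9} (2004), 1--27.

\bibitem{EFL} C. Eur, A. Fink, and M. Larson, \emph{Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

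\bibitem{FSW} A. Fink, D. Speyer, and A. Woo, \emph{A Gr\"obner basis for the graph of the reciprocal plane}, arXiv:1703.05967.

\bibitem{GST} M. Garrousian, A. Simis, and \c{S}. Toh\u{a}neanu, \emph{A blowup algebra for hyperplane arrangements}, Algebra Number Theory \textbf{12} (2018), 1401--1429.

\bibitem{HHV} J. Herzog, T. Hibi, and M. Vladoiu, \emph{Ideals of fiber type and polymatroids}, Osaka J. Math. \textbf{42} (2005), 807--829.

\bibitem{HHZ} J. Herzog, T. Hibi, and X. Zheng, \emph{Monomial ideals whose powers have a linear resolution}, Math. Scand. \textbf{95} (2004), 23--32.

\bibitem{HK} J. Huh and E. Katz, \emph{Log-concavity of characteristic polynomials and the Bergman fan of matroids}, Math. Ann. \textbf{354} (2012), 1103--1116.

\bibitem{JP} D. Jensen and S. Payne, \emph{Tropical independence I: Shapes of divisors and a proof of the Gieseker--Petri theorem}, Algebra Number Theory \textbf{8} (2014), 2043--2066.

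\bibitem{Li} B. Li, \emph{Images of rational maps of projective spaces}, Int. Math. Res. Not. IMRN (2018), 4190--4228.

\bibitem{Mu} K. Murota, \emph{Discrete convex analysis}, SIAM, Philadelphia, 2003.

\bibitem{PS} N. Proudfoot and D. Speyer, \emph{A broken circuit ring}, Beitr\"age Algebra Geom. \textbf{47} (2006), 161--166.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, Amer. Math. Soc., Providence, 1996.

\bibitem{Wa} Y. Wang, \emph{Grothendieck weights and K-theoretic positivity for matroids}, arXiv:2608.09844.

\end{thebibliography}

\end{document}
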